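# Universal Abelian Groups and Stable Theories

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We show in ZFC that, from the continuum on, several existence problems for universal abelian groups and modules are equivalent to one another and to a statement about families of countable sets. The method is to attach to a group the family of supports of its elements. No hypothesis on cofinality or pcf is needed for the equivalence. Part of it holds below the continuum as well:

**Theorem**: For every infinite cardinal $\lambda$, there is a universal reduced torsion-free abelian group in $\lambda$ if, and only if, every countable stable theory has a universal model in $\lambda$.

## §0 Introduction

All groups are abelian, $p$ is a prime, $\kappa,\lambda,\mu$ are infinite cardinals, and $\mathfrak c=2^{\aleph_0}$. Theories are complete, first order, and have infinite models.

A member $G$ of a class $K$ of groups or modules is **universal** for $K$ in $\lambda$ if $|G|=\lambda$ and $G$ contains a copy of each member of $K$ of cardinality at most $\lambda$. It is **purely universal** if the copies can be chosen pure. For the models of a theory we use elementary embeddings.

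Kojman and Shelah [KjSh 455] asked in which cardinals such groups exist. For purely universal $p$-groups and torsion-free groups this is also Problem 5.1 of Fuchs [Fu2, p. 181]. The known answers for $\lambda\ge\mathfrak c$ follow one pattern. Let $\mu$ be least with $\mu^{\aleph_0}>\lambda$. If $\mu\ge\lambda$, universal groups exist. If $\mu^+<\lambda$, they do not, provided $\lambda$ is regular or satisfies a covering hypothesis. These results leave out $\lambda=\mu^+$ and some singular $\lambda$ (Cases 5 and 4 of [Sh 622, §0]). The same pattern appears for stable unsuperstable theories [KjSh 447], and Shelah [Sh 552, Thesis 0.1] proposed that abelian groups behave like such theories in questions of universality.

We prove that there is a single problem behind this pattern, in every $\lambda\ge\mathfrak c$. In particular, the two parts of Fuchs' problem have the same answer, and purity makes no difference for reduced torsion-free groups. Moreover, one universal group yields universal models for all countable stable theories.

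The common problem is combinatorial. A **system** is a pair $(X,\mathcal A)$, where $\mathcal A$ is a family of countable subsets of $X$. All singletons are tacitly added to $\mathcal A$. The size of the system is $|X|+|\mathcal A|$. An **embedding** of $(X,\mathcal A)$ into $(Y,\mathcal M)$ is an injection $\Phi:X\to Y$ such that $\Phi[a]$ is contained in a member of $\mathcal M$ for every $a\in\mathcal A$. Consider the statement

> $U(\lambda)$: there is a system of size at most $\lambda$ into which every system of size at most $\lambda$ embeds.

In §1 we attach a system to a group and give criteria for $U(\lambda)$. In §2 we go the other way and build groups and models from systems. The equivalences are assembled in §3. There we also obtain a non-existence theorem for separable $p$-groups and $\aleph_1$-free groups under arbitrary embeddings, in all regular $\lambda>\mathfrak c$ with $\mu^+<\lambda<\mu^{\aleph_0}$.

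Existence theorems under arithmetical hypotheses are in [KjSh 455], [Sh 820], [KuMa] and [Ma]. Arbitrary embeddings were studied in [Sh 456], [Sh 552] and [Sh 622]. The last of these settles the regular cardinals just mentioned for reduced torsion-free groups. For separable $p$-groups its introduction states the unconditional result for $\lambda>\beth_\omega$, although the abstract of the preprint omits this restriction.

The work closest to ours is [Sh 552]. Its class $\mathfrak K^{fc}$ of structures with countably many unary functions is a relative of our systems, and its §6 connects that class with separable $p$-groups under pcf hypotheses. The representation of stable models by terms, which we adapt in §2c, is due to Cohen and Shelah [CoSh]. The club guessing argument in 1.7 is that of [KjSh 455] and [KjSh 447].

For group theory we refer to [Fu]. We write $J_p$ for the $p$-adic integers and $p^\omega G$ for $\bigcap_n p^nG$. Forking is used only in §2c, where the required facts are listed.

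We begin with the case in which $U(\lambda)$ follows from counting.

**0.1 Theorem**: If $\lambda\ge\mathfrak c$ and $\mu^{\aleph_0}\le\lambda$ for all $\mu<\lambda$, then $U(\lambda)$ holds.

*Proof*: Let $\mathcal M$ consist of the bounded countable subsets of $\lambda$, so $|\mathcal M|=\lambda$. Let $(X,\mathcal A)$ have size at most $\lambda$. If $\operatorname{cf}\lambda>\aleph_0$, every injection $X\to\lambda$ is an embedding into $(\lambda,\mathcal M)$.

Otherwise let $\lambda_n$ be infinite cardinals strictly increasing to $\lambda$. Write $X$ as an increasing union of sets $X_n$ with $|X_n|\le\lambda_n$, so that each $a\in\mathcal A$ lies in some $X_n$. An injection sending each $X_n$ into $\lambda_n$ is an embedding. $\square_{0.1}$

## §1 The system of supports of a group

In this section $\lambda\ge\mathfrak c$. Thus $\lambda$ sets of cardinality at most $\mathfrak c$ have altogether at most $\lambda$ countable subsets.

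**1.1 Definition**: A family of **coordinates** on a group $G$ is a family of homomorphisms $\varphi_i:G\to K_i$ $(i\in I)$, with $|K_i|\le\mathfrak c$, such that for every $g\in G$ the set
$$\operatorname{supp}g=\{i\in I:\varphi_i(g)\ne0\}$$
is countable. We put
$$G[g]=\{h\in G:\operatorname{supp}h\subseteq\operatorname{supp}g\}.$$

If the coordinates separate the points of $G$, then $|G[g]|\le\mathfrak c$.

A **filtered group** is a group $G$ with subgroups $G_0\supseteq G_1\supseteq\cdots$. If $|G|\le\lambda$, embed each $G/G_{n+1}$ in a divisible group $\bigoplus_{i<\lambda}K_{n,i}$, where each $K_{n,i}$ is $\mathbb Q$ or a Prüfer group. The resulting maps $\varphi_{n,i}:G\to K_{n,i}$ are coordinates indexed by $\omega\times\lambda$. We call them coordinates **of the filtration**. They separate points if $\bigcap_nG_n=0$.

In the groups we construct, a point of a system is represented by a different element at each level $n$. The next lemma removes this dependence on $n$.

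**1.2 Lemma**: Let $(Y,\mathcal M)$ be a system of size at most $\lambda$. Suppose that for every system $(X,\mathcal A)$ of size at most $\lambda$ there is an injection $u:\omega\times X\to Y$ with the following property: whenever $a\in\mathcal A$ and $\eta:\omega\to a$, some member of $\mathcal M$ contains $\{u(n,\eta(n)):n<\omega\}$. Then $U(\lambda)$ holds.

*Proof*: Let $\mathcal S$ be the set of infinite subsets of members of $\mathcal M$. Choose $\mathcal N\subseteq\mathcal S$ maximal such that distinct members have finite intersection. Let $Y^*$ be the set of infinite subsets of members of $\mathcal N$. Then $|Y^*|\le|\mathcal S|\le\lambda$. For $m\in\mathcal M$ put
$$Y^*_m=\{s\in Y^*:s\cap m\text{ is infinite}\}.$$
The members of $\mathcal N$ that meet $m$ in an infinite set have distinct traces on $m$. Hence there are at most $\mathfrak c$ of them, and $|Y^*_m|\le\mathfrak c$. Let $\mathcal M^*$ consist of all countable subsets of the sets $Y^*_m$. The system $(Y^*,\mathcal M^*)$ has size at most $\lambda$. We show that it witnesses $U(\lambda)$.

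Given $(X,\mathcal A)$, take $u$ as in the hypothesis. The sets $z_x=\{u(n,x):n<\omega\}$ are pairwise disjoint. They belong to $\mathcal S$, as one sees by taking $\eta$ constant. By maximality choose $\nu_x\in\mathcal N$ with $\nu_x\cap z_x$ infinite, and put $\Phi(x)=\nu_x\cap z_x$. This defines an injection $X\to Y^*$.

Let $a\in\mathcal A$ be nonempty. For $x\in a$ the set $B_x=\{n:u(n,x)\in\Phi(x)\}$ is infinite. Countably many infinite sets have pairwise disjoint infinite subsets. So there is $\eta:\omega\to a$ which takes each value $x\in a$ at infinitely many points of $B_x$. Choose $m\in\mathcal M$ containing all $u(n,\eta(n))$. Then $\Phi(x)\cap m$ is infinite for every $x\in a$, so $\Phi[a]\in\mathcal M^*$. $\square_{1.2}$

Recall that a family of nonzero elements of a group is **independent** if the sum of the cyclic subgroups they generate is direct.

**1.3 Definition**: A filtered group $G$ **realizes** the system $(X,\mathcal A)$ if there are $e_{n,x}\in G_n$, for $n<\omega$ and $x\in X$, such that:

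1. For each $n$, the cosets $e_{n,x}+G_{n+1}$ $(x\in X)$ are nonzero and independent.
2. For each $a\in\mathcal A$, $\eta:\omega\to a$ and $s\subseteq\omega$, there is $g\in G$ such that for all $n$
$$g\equiv\sum_{k\in s,\ k\le n}e_{k,\eta(k)}\pmod{G_{n+1}}.$$

If $H\subseteq G$ and $H_n=H\cap G_n$ for all $n$, then $G$ realizes every system that $H$ realizes.

**1.4 Lemma**: If a filtered group of cardinality at most $\lambda$ realizes every system of size at most $\lambda$, then $U(\lambda)$ holds.

*Proof*: Let $G$ be such a group, and fix coordinates of its filtration. We verify the hypothesis of 1.2 for $Y=\omega\times\lambda$ and $\mathcal M=\{\operatorname{supp}g:g\in G\}$.

Let $\langle e_{n,x}\rangle$ witness that $G$ realizes $(X,\mathcal A)$. Fix $n$ and consider the finite sets
$$F_x=\{i<\lambda:\varphi_{n,i}(e_{n,x})\ne0\}.$$
A direct sum of $l$ of the groups $K_{n,i}$ has rank $l$, so it contains at most $l$ independent elements. By 1.3(1), the union of the sets $F_x$ over any $l$ distinct indices $x$ therefore has at least $l$ members. By M. Hall's theorem [Ha], any family of finite sets with this property has distinct representatives. Choose distinct $i_n(x)\in F_x$ and put $u(n,x)=(n,i_n(x))$.

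Now let $\eta:\omega\to a$, with $a\in\mathcal A$. Define $s\subseteq\omega$ recursively by
$$n\in s\iff \varphi_{u(n,\eta(n))}\Big(\sum_{k\in s,\ k<n}e_{k,\eta(k)}\Big)=0.$$
Since $\varphi_{u(n,\eta(n))}(e_{n,\eta(n)})\ne0$, in either case this coordinate is nonzero on the sum over $k\in s$, $k\le n$. It vanishes on $G_{n+1}$. So the element $g$ given by 1.3(2) has every $u(n,\eta(n))$ in its support. $\square_{1.4}$

For arbitrary embeddings of $p$-groups we need a many-valued form of $U(\lambda)$.

**1.5 Definition**: $U^-(\lambda)$ says that there is a system $(Y,\mathcal M)$ of size at most $\lambda$ with the following property. For every system $(X,\mathcal A)$ of size at most $\lambda$ there are pairwise disjoint sets $Q_x\subseteq Y$ $(x\in X)$, each of cardinality at most $\aleph_1$, such that for every $a\in\mathcal A$ a single member of $\mathcal M$ meets all the sets $Q_x$, $x\in a$.

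Clearly $U(\lambda)$ implies $U^-(\lambda)$. The weaker statement is already refuted by club guessing in most of the cardinals that 0.1 omits. We quote Shelah's theorem ([Sh-g, Ch. III]; see [KjSh 455, 1.11]).

**1.6 Theorem**: If $\kappa>\mu^+$ is regular, there is a sequence $\langle c_\delta:\delta\in S\rangle$, with $S\subseteq\kappa$, such that $c_\delta\subseteq\delta=\sup c_\delta$, each $c_\delta$ has order type at least $\mu$, and every club of $\kappa$ contains some $c_\delta$.

Let $C(\lambda,\kappa)$ say that there is a family of at most $\lambda$ subsets of $\lambda$, each of cardinality at most $\kappa$, such that every subset of $\lambda$ of cardinality at most $\kappa$ is covered by fewer than $\kappa$ of them.

**1.7 Lemma**: Suppose $\mu^+<\kappa\le\lambda<\mu^{\aleph_0}$, $\kappa$ is regular and $C(\lambda,\kappa)$ holds. Then $U^-(\lambda)$ fails.

*Proof*: Suppose $(Y,\mathcal M)$ witnesses $U^-(\lambda)$. Transfer the family given by $C(\lambda,\kappa)$ to a family $\mathcal P$ of subsets of $\mathcal M$. For $P\in\mathcal P$ fix an injection $r_P:\bigcup P\to\kappa$. Take $\langle c_\delta:\delta\in S\rangle$ from 1.6. For $m\in P\in\mathcal P$ and $\delta\in S$ define the countable set
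$$\operatorname{inv}_P(m,\delta)=\{\sup(c_\delta\cap(r_P(y)+1)):y\in m\}.$$
For fixed $\delta$ these sets have altogether at most $\lambda$ subsets. As $|c_\delta|^{\aleph_0}>\lambda$, some countable $a_\delta\subseteq c_\delta$ is contained in none of them.

Apply $U^-(\lambda)$ to $(\kappa,\{a_\delta:\delta\in S\})$. We get sets $Q_\alpha$ $(\alpha<\kappa)$ and $m_\delta\in\mathcal M$ meeting $Q_\alpha$ for all $\alpha\in a_\delta$. Cover $\{m_\delta:\delta\in S\}$ by a subfamily $\mathcal P'\subseteq\mathcal P$ of cardinality less than $\kappa$.

The sets $Q_\alpha$ are disjoint and have cardinality less than $\kappa$. So there is a club $E\subseteq\kappa$ such that for all $\beta\in E$, $P\in\mathcal P'$, $\alpha<\kappa$ and $y\in Q_\alpha\cap\bigcup P$,
$$\alpha<\beta\iff r_P(y)<\beta.$$
Choose $\delta$ with $c_\delta\subseteq E$, and $P\in\mathcal P'$ with $m_\delta\in P$. If $\alpha\in a_\delta$ and $y\in m_\delta\cap Q_\alpha$, then
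$$\alpha\le r_P(y)<\min(c_\delta\setminus(\alpha+1)).$$
Thus $a_\delta\subseteq\operatorname{inv}_P(m_\delta,\delta)$, a contradiction. $\square_{1.7}$

## §2 Constructing groups and models from prescribed systems

Most of our groups come from one construction.

**2.1 Definition**: Let $(X,\mathcal A)$ be a system and $\overline C=\langle C_n:n<\omega\rangle$ a sequence of groups. Then $\Pi(X,\mathcal A,\overline C)$ is the group of all arrays $w=\langle w_{n,x}:n<\omega,\ x\in X\rangle$, with $w_{n,x}\in C_n$, such that:

1. For each $n$, only finitely many $w_{n,x}$ are nonzero.
2. The set $\{x:w_{n,x}\ne0\text{ for some }n\}$ is covered by finitely many members of $\mathcal A$.

For $c\in C_n$, we write $c[n,x]$ for the array with $c$ at $(n,x)$ and $0$ elsewhere. Infinite sums are taken entry by entry.

If the $C_n$ are $R$-modules, so is this group. If $\lambda\ge\mathfrak c$, the system has size at most $\lambda$ and all $|C_n|\le\mathfrak c$, then the group has cardinality at most $\lambda$.

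### a. Constructions of $p$-groups and modules

Let $H_p(X,\mathcal A)$ be the torsion subgroup of $\Pi(X,\mathcal A,\overline C)$ for $C_n=\mathbb Z/p^{n+1}\mathbb Z$. It is a $p$-group with no nonzero elements of infinite height, that is, a separable $p$-group.

Let $H_0(X,\mathcal A)$ be $\Pi(X,\mathcal A,\overline C)$ for $C_n=\mathbb Z$. It is a subgroup of a power of $\mathbb Z$, hence $\aleph_1$-free by the Baer–Specker theorem.

We use the following facts from [Pr, Theorem 3.1]. Every theory of modules is stable. Such a theory is unsuperstable exactly when some pp-formulas $\psi_n(v)$, $n<\omega$, define in its models a descending chain of subgroups, each of infinite index in the preceding one.

**2.2 Theorem**: Let $\lambda\ge\mathfrak c$. Each of the following implies $U(\lambda)$.

1. Some group of cardinality $\lambda$ contains a pure copy of every separable $p$-group of cardinality at most $\lambda$.
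2. Some unsuperstable theory of modules over a countable ring has a universal model in $\lambda$.
3. Some countable ring $R$ which is not left noetherian has a universal left module in $\lambda$.

*Proof*: Let $G$ be the given group or module. By 1.4 it suffices to give $G$ a filtration in which it realizes every system $(X,\mathcal A)$ of size at most $\lambda$.

(1) Put $G_n=p^nG$. Let $H=H_p(X,\mathcal A)$, $H_n=p^nH$ and $e_{n,x}=p^n[n,x]$. Row $n$ of every member of $H_{n+1}$ is zero, which gives 1.3(1). For 1.3(2) take $g=\sum_{k\in s}e_{k,\eta(k)}$. The part of this sum with $k>n$ equals
$$p^{n+1}\sum_{k\in s,\ k>n}p^{k-n-1}[k,\eta(k)],$$
and the last sum belongs to $H$ because $p^{n+2}$ annihilates it. So $H$ realizes the system. A pure copy of $H$ in $G$ satisfies $H_n=H\cap G_n$.

(2) Put $G_n=\psi_n(G)$, with $\psi_n$ as above. Let $N$ be a $\lambda^+$-saturated model of the theory. The group $\psi_n(N)/\psi_{n+1}(N)$ has cardinality, and hence rank, greater than $\lambda$. So we can choose $e_{n,x}\in\psi_n(N)$ satisfying 1.3(1).

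For given $\eta$ and $s$, any finitely many of the congruences in 1.3(2) are satisfied by a partial sum. By saturation they have a common solution in $N$. There are at most $\lambda$ pairs $(\eta,s)$, so an elementary submodel of $N$ of cardinality $\lambda$ realizes the system. This submodel embeds elementarily in $G$.

(3) Take left ideals $I_0\subsetneq I_1\subsetneq\cdots$. Filter every module $H$ by $H_n=\{h:I_nh=0\}$. Then $H_n=H\cap G_n$ for every submodule $H$ of $G$.

Let $H=\Pi(X,\mathcal A,\overline C)$ with $C_n=R/I_n$, and let $e_{n,x}=(1+I_n)[n,x]$. This element lies in $H_n\setminus H_{n+1}$. Membership in $H_{n+1}$ is tested entry by entry. So 1.3(1) holds, and $\sum_{k\in s}e_{k,\eta(k)}$ witnesses 1.3(2). Finally, $H$ embeds in $G$. $\square_{2.2}$

An embedding which is not pure may push $e_{n,x}$ into $G_{n+1}$, and then 1.3(1) is lost. We compensate by representing each point many times and choosing representatives with disjoint supports.

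**2.3 Theorem**: Let $\lambda>\mathfrak c$, and let $G$ be a group with $|G|\le\lambda$ and $\bigcap_n n!\,G=0$. Suppose that $G$ contains a copy of every separable $p$-group of cardinality at most $\lambda$, or of every $\aleph_1$-free group of cardinality at most $\lambda$. Then $U^-(\lambda)$ holds.

*Proof*: Fix coordinates of the filtration $G_n=n!\,G$. They separate points. Let $Y=G$, and let $\mathcal M$ consist of the countable subsets of the sets $G[g]$, $g\in G$. This system has size at most $\lambda$.

Let $(X,\mathcal A)$ have size at most $\lambda$. Put $X'=X\times\mathfrak c^+$, and let $\mathcal A'$ consist of the countable subsets of the sets $a\times\mathfrak c^+$, $a\in\mathcal A$. Since $(\mathfrak c^+)^{\aleph_0}=\mathfrak c^+$, this system also has size at most $\lambda$.

In the first case let $H=H_p(X',\mathcal A')$ and $e_{n,x,j}=p^n[n,(x,j)]$. In the second let $H=H_0(X',\mathcal A')$ and $e_{n,x,j}=n!\,[n,(x,j)]$. Let $f:H\to G$ be an embedding.

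Fix $n$ and $x$. By the $\Delta$-system lemma for $\mathfrak c^+$ countable sets, there are $\mathfrak c^+$ indices $j$ for which the supports of the $f(e_{n,x,j})$ form a $\Delta$-system. We may assume that these elements have the same coordinates on the root, as there are at most $\mathfrak c$ possibilities. Take $\aleph_1$ disjoint pairs $\{j,j'\}$ of such indices, and let $D_{n,x}$ be the set of the differences $e_{n,x,j}-e_{n,x,j'}$, one for each pair. The members of $f[D_{n,x}]$ have pairwise disjoint supports.

Put $Q_x=\bigcup_n f[D_{n,x}]$. These sets have cardinality $\aleph_1$, and they are pairwise disjoint because $f$ is injective.

Let $a=\{x_n:n<\omega\}\in\mathcal A$, with repetitions allowed. A countable set meets only countably many pairwise disjoint sets. So we can choose $d_n\in D_{n,x_n}$ recursively, with the supports of the $f(d_n)$ pairwise disjoint. Let $h=\sum_nd_n\in H$.

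For each integer $k\ge1$, the tail $\sum_{n\ge N}d_n$ lies in $kH$ for all large $N$. Hence for each coordinate $\varphi$,
$$\varphi(f(h))=\sum_{n<N}\varphi(f(d_n))\quad\text{for all large }N.$$
At most one term on the right is nonzero. Therefore every $f(d_n)$ lies in $G[f(h)]$. The set $\{f(d_n):n<\omega\}$ thus belongs to $\mathcal M$, and it meets $Q_x$ for each $x\in a$. $\square_{2.3}$

### b. Constructions of torsion-free groups

Here generic $p$-adic coefficients prevent all cancellation, and we recover the full statement $U(\lambda)$ from arbitrary embeddings.

**2.4 Theorem**: If there is a universal reduced torsion-free group in $\lambda$, then $\lambda\ge\mathfrak c$ and $U(\lambda)$ holds.

*Proof*: Let $G$ be such a group. Choose $b_i\in G$ $(i\in I)$ whose cosets form a basis of $G/pG$. As $G$ is torsion-free, their cosets form a basis of $G/p^nG$ over $\mathbb Z/p^n\mathbb Z$ for every $n\ge1$. The coefficients of $b_i$ in these expansions determine a homomorphism $\varphi_i:G\to J_p$.

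For given $g$ and $n$, only finitely many $\varphi_i(g)$ are nonzero modulo $p^n$. So the $\varphi_i$ are coordinates. Their common kernel is $p^\omega G$, and they induce coordinates separating the points of $G'=G/p^\omega G$.

We note the following.

$(*)$ If $qH=H$ for all primes $q\ne p$ and $f:H\to G$ is an embedding, then the induced map $f':H\to G'$ is injective.

Indeed, if $f(h)\in p^\omega G$, then $f(h)$ is divisible by every positive integer. In a reduced torsion-free group this forces $f(h)=0$.

For $\pi\in J_p$ let $H_\pi$ be the pure closure of $\{1,\pi\}$ in $J_p$. It is countable and reduced, so there is an embedding $f_\pi:H_\pi\to G$. By $(*)$, $\varphi_i(f_\pi(1))\ne0$ for some $i$. For every $n$, the element $\pi$ is congruent to an integer modulo $p^nH_\pi$. It follows that $\varphi_i(f_\pi(\pi))=\pi\varphi_i(f_\pi(1))$ for all $i$. Thus the pair $(f_\pi(1),f_\pi(\pi))$ determines $\pi$, and $\lambda\ge\mathfrak c$.

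Now we verify the hypothesis of 1.2. Let $Y=\omega\times G'$, and let $\mathcal M$ consist of the countable subsets of the sets $\omega\times G'[g]$, $g\in G'$.

Given $(X,\mathcal A)$ of size at most $\lambda$, let $H=\Pi(X,\mathcal A,\overline C)$ with all $C_n=J_p$. This is a reduced torsion-free group of cardinality at most $\lambda$, and a $J_p$-module. By universality and $(*)$ there is an embedding $f':H\to G'$. Put $e_{n,x}=1[n,x]$ and
$$u(n,x)=(n,f'(e_{n,x})).$$
Then $u$ is injective.

Let $\eta:\omega\to a$, with $a\in\mathcal A$. For $\bar\pi\in J_p^{\,\omega}$ put $h_{\bar\pi}=\sum_np^n\pi_ne_{n,\eta(n)}\in H$. If $k_n$ are integers with $k_n\equiv\pi_n\pmod{p^N}$, then $h_{\bar\pi}\equiv\sum_{n<N}p^nk_ne_{n,\eta(n)}$ modulo $p^NH$. Therefore, for every $i\in I$,
$$\varphi_i(f'(h_{\bar\pi}))=\sum_np^n\pi_n\,\varphi_i(f'(e_{n,\eta(n)})).$$

Suppose $i\in\operatorname{supp}f'(e_{n,\eta(n)})$. The set of $\bar\pi$ for which this series vanishes is closed in the compact space $J_p^{\,\omega}$. It is nowhere dense, because once the other entries are fixed, at most one value of $\pi_n$ makes the series vanish.

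There are only countably many such pairs $(n,i)$. By the Baire category theorem some $\bar\pi$ avoids all these sets. For $g=f'(h_{\bar\pi})$ we then have $f'(e_{n,\eta(n)})\in G'[g]$ for every $n$. Hence $\{u(n,\eta(n)):n<\omega\}\in\mathcal M$. $\square_{2.4}$

### c. Constructions of stable models

Let $T$ be a countable stable theory. We work in a $\lambda^+$-saturated, strongly $\lambda^+$-homogeneous model $\mathfrak C$, with parameter sets of cardinality at most $\lambda$. Write $a\downarrow_AB$ if $\operatorname{tp}(a/A\cup B)$ does not fork over $A$. We use these standard facts [Sh-c, Ch. III].

- Nonforking is invariant, monotone, symmetric and transitive, and has finite character.
- For every element $a$ and set $B$ there is a countable $A\subseteq B$ with $a\downarrow_AB$.
- Every type over $\operatorname{acl}^{eq}(A)$ has, for any $B$, a realization $a$ with $a\downarrow_AB$. Any two such realizations have the same type over $A\cup B$.

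**2.5 Theorem**: If $\lambda\ge\mathfrak c$ and $U(\lambda)$ holds, then $T$ has a universal model in $\lambda$.

*Proof*: Let $(Y,\mathcal M)$ witness $U(\lambda)$. For every countable $A\subseteq\mathfrak C$ fix a list $\langle q_{A,r}:r<\mathfrak c\rangle$ of the complete types of single elements of $\mathfrak C$ over $\operatorname{acl}^{eq}(A)$. Repetitions are allowed.

Define **terms** inductively. A term is a triple $t=(y,r,\sigma)$, where $y\in Y$, $r<\mathfrak c$, and $\sigma=\sigma(t)$ is a countable, possibly empty, set of terms already formed. Every term is formed at a countable stage. Its set of **labels**,
$$\ell(t)=\{y\}\cup\bigcup_{s\in\sigma}\ell(s),$$
is countable.

Let $\mathcal T$ be the set of terms $t$ for which $\ell(t)$ is contained in a member of $\mathcal M$. If $t\in\mathcal T$ then $\sigma(t)\subseteq\mathcal T$. By induction on the stage, at most $\mathfrak c$ terms have all their labels in a given countable set. So $|\mathcal T|\le\lambda$.

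Well-order $\mathcal T$ so that each $t$ comes after the members of $\sigma(t)$. We choose elements $a_t\in\mathfrak C$ by recursion, writing $a_S=\{a_s:s\in S\}$ and $A_t=a_{\sigma(t)}$. For $t=(y,r,\sigma)$, let $a_t$ realize $q_{A_t,r}$ with
$$a_t\downarrow_{A_t}\{a_s:s<t\}.\tag{1}$$
Let $V\prec\mathfrak C$ have cardinality $\lambda$ and contain all the $a_t$. We shall show that $V$ is universal.

Call $S\subseteq\mathcal T$ **closed** if $\sigma(s)\subseteq S$ for all $s\in S$.

**2.6 Claim**: If $S$ is closed, $t\in\mathcal T\setminus S$ and $\sigma(t)\subseteq S$, then $a_t\downarrow_{A_t}a_S$.

*Proof*: By (1), the assertion holds with $\{s\in S:s<t\}$ in place of $S$. We add the remaining members of $S$ in increasing order, using finite character at limits.

Suppose $v\in S$, $v>t$, and $a_t\downarrow_{A_t}B$, where $B=\{a_s:s\in S,\ s<v\}$. Both $A_v$ and $A_t$ are contained in $B$. By (1) for $v$ we have $a_v\downarrow_Ba_t$. Symmetry gives $a_t\downarrow_Ba_v$, and transitivity gives $a_t\downarrow_{A_t}B\cup\{a_v\}$. $\square_{2.6}$

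Let $N\prec\mathfrak C$ have cardinality $\zeta\le\lambda$, and enumerate it without repetitions as $\langle w_i:i<\zeta\rangle$. For each $i$ choose a countable $b_i\subseteq i$ such that
$$w_i\downarrow_{\{w_j:j\in b_i\}}\{w_j:j<i\}.\tag{2}$$
Define $d_i=\{i\}\cup\bigcup_{j\in b_i}d_j$. By induction each $d_i$ is countable. Let $\Phi$ embed the system $(\zeta,\{d_i:i<\zeta\})$ into $(Y,\mathcal M)$.

We define terms
$$t_i=(\Phi(i),\,r_i,\,\{t_j:j\in b_i\})$$
recursively, choosing $r_i$ so that the map $w_j\mapsto a_{t_j}$ $(j\le i)$ is elementary. Whatever these choices are, $\ell(t_i)=\Phi[d_i]$, and so $t_i\in\mathcal T$.

At stage $i$, extend the elementary map $w_j\mapsto a_{t_j}$ $(j<i)$ to an automorphism $g$ of $\mathfrak C$. Put $A=\{a_{t_j}:j\in b_i\}$, and choose $r_i$ with
$$q_{A,r_i}=\operatorname{tp}(g(w_i)/\operatorname{acl}^{eq}(A)).$$
The set $S=\{t_j:j<i\}$ is closed and contains $\sigma(t_i)$. It does not contain $t_i$, since $\Phi$ is injective. By 2.6, $a_{t_i}\downarrow_Aa_S$. By (2), also $g(w_i)\downarrow_Aa_S$. Both elements realize $q_{A,r_i}$, so they have the same type over $a_S$. Thus the map remains elementary when we send $w_i$ to $a_{t_i}$.

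In the end $w_i\mapsto a_{t_i}$ embeds $N$ elementarily in $V$. $\square_{2.5}$

## §3 The main results

### a. Torsion-free groups and stable theories

**3.1 Theorem**: For every infinite cardinal $\lambda$ the following are equivalent.

1. $\lambda\ge\mathfrak c$ and $U(\lambda)$ holds.
2. Every countable stable theory has a universal model in $\lambda$.
3. There is a purely universal group in $\lambda$.
4. There is a purely universal torsion-free group in $\lambda$.
5. There is a purely universal reduced torsion-free group in $\lambda$.
6. There is a universal reduced torsion-free group in $\lambda$.

*Proof*: (1)⇒(2) is 2.5.

Assume (2). The theory of countably many independent unary predicates is stable, and a universal model must realize all its $\mathfrak c$ types. So $\lambda\ge\mathfrak c$. We now sum over theories, as in [KjSh 455, 3.5] and [KuMa, §3].

Let $K$ be the class of torsion-free groups, or the class of all modules over a given countable ring. The infinite members of $K$ have at most $\mathfrak c$ theories, all stable. Take the direct sum of one universal model in $\lambda$ for each of these theories, together with one copy of each finite member of $K$. This sum belongs to $K$ and has cardinality $\lambda$. It is purely universal, since elementary submodules and direct summands are pure. This proves (3) and (4).

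For (4)⇒(5), let $G$ be as in (4), and let $D=\bigcap_{n\ge1}nG$ be its divisible part. Then $G/D$ is reduced and torsion-free. If $H$ is a reduced pure subgroup of $G$, then $H\cap D=\bigcap_nnH=0$. The image of $H$ in $G/D$ is pure because $D\subseteq nG$ for all $n$. So $G/D$ witnesses (5).

(5)⇒(6) is immediate, and (6)⇒(1) is 2.4.

Finally assume (3). Elements of subgroups of $\mathbb Q$ have $\mathfrak c$ different height sequences, and pure embeddings preserve heights. So $\lambda\ge\mathfrak c$, and 2.2(1) gives $U(\lambda)$. $\square_{3.1}$

### b. Torsion groups and modules

**3.2 Theorem**: Let $\lambda\ge\mathfrak c$. Fix any prime $p$, any unsuperstable theory $T$ of modules over a countable ring, and any countable ring $R$ which is not left noetherian. Each of the following is equivalent to the statements in 3.1.

1. There is a purely universal torsion group in $\lambda$.
2. There is a purely universal $p$-group in $\lambda$.
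3. There is a purely universal separable $p$-group in $\lambda$.
4. $T$ has a universal model in $\lambda$.
5. There is a universal left $R$-module in $\lambda$.

*Proof*: The torsion subgroup of a purely universal group witnesses (1). The $p$-component of a witness to (1) witnesses (2).

Let $G$ witness (2). A separable pure subgroup $H$ of $G$ satisfies $H\cap p^\omega G=p^\omega H=0$. Its image in the separable group $G/p^\omega G$ is pure, because $p^\omega G\subseteq p^nG$ for all $n$. So (3) holds. By 2.2(1), statement (3) implies $U(\lambda)$.

Statement (4) follows from 3.1(2), and (5) follows from it by the direct sum in the proof of 3.1. Each of them implies $U(\lambda)$ by 2.2. $\square_{3.2}$

**3.3 Corollary**: In every $\lambda\ge\mathfrak c$, Fuchs' Problem 5.1 has the same answer for torsion-free groups as for $p$-groups, whatever the prime. Among the cardinals $\lambda\ge\mathfrak c$, a theory of modules over a countable ring has universal models in all of them if it is superstable, and otherwise in exactly those satisfying $U(\lambda)$.

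*Proof*: A countable superstable theory has a saturated model in every $\lambda\ge\mathfrak c$ [Sh-c, Ch. III]. The rest is 3.1 and 3.2. $\square_{3.3}$

### c. Separable $p$-groups and $\aleph_1$-free groups under arbitrary embeddings

**3.4 Theorem**: Suppose that $\mathfrak c<\lambda$, that $\mu^+<\lambda<\mu^{\aleph_0}$ for some $\mu$, and that $\lambda$ is regular or $\lambda<\aleph_\lambda$. Then there is no universal separable $p$-group in $\lambda$. There is also no universal $\aleph_1$-free group in $\lambda$. In fact, no reduced torsion-free group of cardinality $\lambda$ contains copies of all $\aleph_1$-free groups of cardinality at most $\lambda$.

*Proof*: Separable $p$-groups and reduced torsion-free groups satisfy $\bigcap_nn!\,G=0$. By 2.3 and 1.7 it is enough to find a regular $\kappa$ with $\mu^+<\kappa\le\lambda$ and $C(\lambda,\kappa)$. If $\lambda$ is regular, take $\kappa=\lambda$.

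Otherwise $\lambda=\aleph_\gamma$ is singular and $\gamma<\lambda$. Take a regular $\kappa<\lambda$ above both $\mu^+$ and $|\gamma|$. We prove $C(\nu,\kappa)$ by induction on the cardinals $\nu\in[\kappa,\lambda]$. The case $\nu=\kappa$ is trivial.

For $\nu>\kappa$, take the union of suitable families for all the ordinals below $\nu$. If $\nu$ is a successor cardinal, every subset of $\nu$ of cardinality at most $\kappa$ is bounded. If $\nu$ is a limit cardinal, then $\operatorname{cf}\nu\le|\gamma|<\kappa$, so every such subset is a union of fewer than $\kappa$ bounded sets. In both cases the union of the families works, because $\kappa$ is regular. $\square_{3.4}$

We close with what is not decided here. Let $\lambda\ge\mathfrak c$, and let $\mu$ be least with $\mu^{\aleph_0}>\lambda$. By 0.1, 1.7 and the last proof, the truth value of $U(\lambda)$ is determined unless $\lambda=\mu^+$, or $\lambda>\mu^+$ is a singular fixed point of the aleph function. Theorems 3.1 and 3.2 apply in these cardinals too, so any consistency result or refutation for one of the listed classes holds for all of them.

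For separable $p$-groups under arbitrary embeddings and $\lambda>\mathfrak c$, we have shown that the existence of a universal group follows from $U(\lambda)$ and implies $U^-(\lambda)$. We do not know whether $U^-(\lambda)$ implies $U(\lambda)$. Nor do we know whether $T$ in 3.2 may be an arbitrary countable stable unsuperstable theory.
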